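\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem1}[subsection]{Theorem}
\newtheorem{proposition1}[subsection]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Parity from a determinant]{Parity from the determinant of Frobenius}
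\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Suh's theorem that a proper smooth variety over a finite field has symmetric crystalline slopes and even Betti numbers in odd degrees. The parity is read off from a determinant, with no use of the Dieudonn\'e--Manin classification. For $\ell$-adic Betti numbers, this also makes alterations and the Katz--Messing theorem unnecessary. We then prove Suh's refinement for arbitrary varieties by fibering over the line, without alterations or $p$-adic cohomology.
\end{abstract}

\maketitle

On a compact K\"ahler manifold, complex conjugation exchanges the Hodge pieces $H^{ij}$ and $H^{ji}$. So the Hodge numbers are symmetric, and the Betti numbers of odd degree are even. Both facts persist for proper smooth algebraic varieties over $\C$, projective or not \cite[\S 5]{lefschetz}.

Over a field with $q$ elements, the slopes of Frobenius on crystalline cohomology take the place of the Hodge numbers. For a projective smooth variety, symmetry and parity come from the pairing on $H^r$ given by an ample class. Suh \cite[Th.~2.2.2]{suh} proved both for all proper smooth varieties, settling a question of Serre. He extends the Katz--Messing theorem by an alteration, Gysin maps and a Galois argument. He then obtains the symmetry from complex conjugation, and the parity from the Dieudonn\'e--Manin classification. His refinement for arbitrary varieties \cite[Th.~3.3.1]{suh} uses rigid cohomology and equivariant alterations. Sun and Zheng \cite{sz} later proved far more general $\ell$-adic parity statements, by means of perverse sheaves and, for arbitrary varieties, equivariant alterations. They do not treat crystalline cohomology.

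In this note the parity comes from the top exterior power alone. On crystalline cohomology, the determinant of the $q$-power Frobenius is a norm from an unramified extension of $\Q_p$, so its valuation is an integer multiple of that of $q$. On $H^r$ this multiple is $rb_r/2$. Hence $rb_r$ is even.

The whole proof of the main theorem consists of Proposition \ref{prop-mult}, Lemma \ref{lem-det} and the paragraph following Theorem \ref{thm-main}. It uses no classification of isocrystals, no Gysin maps, no cycle classes except those of points, and no Galois conjugation except complex conjugation. The crystalline assertions still need an alteration and the projective case of Katz--Messing, and for the symmetry of slopes we only shorten the known argument. For Serre's question itself, the determinant removes these two inputs as well (\S\ref{sec-betti}). Section \ref{sec-general}, which the main theorem does not use, removes alterations from the refinement.

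\subsection*{Credits}
The passage from an alteration to the symmetry of slopes is Suh's. According to Joshi \cite{joshi}, Ekedahl \cite[VI, 3.1]{ekedahl} had argued in the same way for varieties dominated by projective smooth ones. The injectivity argument in \S\ref{sec-inputs} is classical; cf.\ \cite[1.2.4]{kleiman}. Lemma \ref{lem-det} is the familiar integrality of the endpoint of a Newton polygon; cf.\ \cite{katz}. In \S\ref{sec-general}, the group $R(E)$ is taken from Sun and Zheng, and the induction by curves and the local weight argument are adapted from Deligne \cite[3.3, 1.8.4]{weil2}. The theorems are all known, and we claim only the shorter routes to them.

\section{Theorems of Deligne, Katz--Messing and de Jong}
\label{sec-inputs}

Let $k=\bF_q$ with $q=p^e$, let $K=W(k)[1/p]$, and let $\sigma$ be the Frobenius automorphism of $K$. For $X$ proper and smooth over $k$, we write $H^i(X)$ for either of
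$$
H^i_{\ell}(X)=H^i(X_{\bar k},\Ql)\quad(\ell\neq p),\qquad H^i_{\cris}(X)=H^i_{\cris}(X/W(k))\otimes K .
$$
On the first, $\Phi$ is the geometric Frobenius. On the second, $\Phi=F^e$, where $F$ is the $\sigma$-linear crystalline Frobenius. We fix isomorphisms of $\overline{\Ql}$ and $\overline K$ with $\C$, so that all eigenvalues are complex numbers.

We use two formal properties of these theories (see \cite{sga} and \cite[Ch.~VI, VII]{berthelot}). Recall that crystalline cohomology commutes with the extension $\bar k/k$.

\smallskip
(a) \textit{Duality.} If $X$ is connected, proper and smooth of dimension $n$ over $\bar k$, then $H^{2n}(X)$ is a line, and the cup product $H^i\times H^{2n-i}\to H^{2n}$ is perfect. Each closed point $x$ has a class $\cl(x)\in H^{2n}(X)$ of trace $1$. If a morphism $\pi$ of such varieties is \'etale at all points over $x$, then $\pi^*\cl(x)=\sum_{\pi(y)=x}\cl(y)$.

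(b) \textit{Trace formula.} $Z(X,T)=\prod_i\det(1-T\Phi\mid H^i(X))^{(-1)^{i+1}}$.
\smallskip

For $\alpha\in\C^\times$, let $m_X(\alpha)\in\Z$ be the order of the pole of $Z(X,T)$ at $T=1/\alpha$, a zero counting negatively. By (b), it is the alternating sum of the multiplicities of $\alpha$ on the $H^i(X)$. Since $Z(X,T)$ has real Taylor coefficients,
\begin{equation}
\label{eq-conj}
m_X(\bar\alpha)=m_X(\alpha).
\end{equation}

\begin{theorem1}[Deligne \cite{weil1}, Katz--Messing \cite{km}]
\label{thm-pure}
If $Y$ is projective and smooth over $k$, every eigenvalue of $\Phi$ on $H^i(Y)$ has absolute value $q^{i/2}$.
\end{theorem1}

\begin{theorem1}[de Jong {\cite[Th.~4.1]{dejong}}]
\label{thm-dj}
For every integral proper $k$-scheme $X$, there is a surjective, generically \'etale morphism $\pi:Y\to X$ with $Y$ integral, projective and smooth over $k$.
\end{theorem1}

These give the following statement, which is contained in \cite{chls} and \cite[Th.~1.4]{suh}. We prove it directly.

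\begin{proposition1}
\label{prop-mult}
Let $X$ be proper and smooth over $k$. The multiplicity of $\alpha\in\C$ as an eigenvalue of $\Phi$ on $H^r(X)$ is $(-1)^rm_X(\alpha)$ if $|\alpha|=q^{r/2}$, and is $0$ otherwise.
\end{proposition1}

\begin{proof}
We may take $X$ connected. Let $\pi:Y\to X$ be as in Theorem \ref{thm-dj}. If $\pi^*$ is injective, then by Theorem \ref{thm-pure} an eigenvalue $\alpha$ of $\Phi$ on $H^*(X)$ occurs only in the degree $r$ with $|\alpha|=q^{r/2}$, and (b) gives the result.

Injectivity can be checked over $\bar k$, for a component of $X$ and a component of $Y$ mapping onto it. For a general point $x$, the trace of $\pi^*\cl(x)$ is the number of points over $x$, so $\pi^*\cl(x)\ne0$. By duality, every nonzero class in $H^i(X)$ divides $\cl(x)$ in the ring $H^*(X)$. Its pullback is therefore nonzero too.
\end{proof}

\numberwithin{equation}{subsection}

\section{Slopes and Betti numbers of proper smooth varieties}

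We compute one determinant and deduce the main theorem. We then show how much less is needed for the Betti numbers alone.

\subsection{Determinants}
Let $v$ be the valuation of $\overline K\simeq\C$ with $v(q)=1$. The \textbf{slopes} of $H^r_{\cris}(X)$ are the numbers $v(\alpha)$, where $\alpha$ runs through the eigenvalues of $\Phi$ with their multiplicities. This is the usual description of slopes over a finite field, and the only one we use.

\begin{lemma}
\label{lem-det}
Let $F$ be a $\sigma$-linear endomorphism of a finite-dimensional $K$-vector space, with $F^e$ invertible. Then $v(\det F^e)\in\Z$.
\end{lemma}

\begin{proof}
Let $u$ span the top exterior power, and write $Fu=au$ with $a\in K$. Then $\det F^e=a\,\sigma(a)\cdots\sigma^{e-1}(a)$. Its valuation is $e\,v(a)=\ord_p(a)$, an integer because $K/\Q_p$ is unramified.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Suh]
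\label{thm-main}
Let $X$ be proper and smooth over a finite field of characteristic $p$, and let $r\ge0$. For every $s$, the slopes $s$ and $r-s$ have the same multiplicity in $H^r_{\cris}(X)$. The dimension $b_r$ of $H^r_{\cris}(X)$ equals that of $H^r_\ell(X)$ for every $\ell\ne p$, and it is even when $r$ is odd.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-mult}, the eigenvalues of $\Phi$ on $H^r(X)$, with multiplicities, are the same in all the theories. In particular the dimensions agree. By that proposition and (\ref{eq-conj}), the eigenvalues are permuted by $\alpha\mapsto\bar\alpha=q^r/\alpha$, so the slopes are permuted by $s\mapsto r-s$. Their sum, which is $v(\det(\Phi\mid H^r_{\cris}(X)))$, is therefore $rb_r/2$. By Lemma \ref{lem-det}, this is an integer.
\end{proof}

\subsection{Betti numbers without alterations}
\label{sec-betti}
The classification of isocrystals is applied in \cite{suh} to $H^r_{\cris}$, once the degrees have been separated. A determinant can instead be taken in an alternating product over all degrees, so crystalline purity is not needed for Serre's question.

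We use only Lemma \ref{lem-det}, the trace formula (b), and Deligne's $\ell$-adic theorem \cite[3.3.9]{weil2}. The latter says that for $X$ proper and smooth, the characteristic polynomial of $\Phi$ on $H^i_\ell(X)$ lies in $\Z[T]$, is independent of $\ell\ne p$, and has roots of absolute value $q^{i/2}$. (See \cite{zhang} for a recent short proof of this purity statement.)

\begin{corollary}[Suh]
\label{cor-betti}
A proper smooth variety $X$ over any field has even $\ell$-adic Betti numbers in odd degrees, for every $\ell$ invertible in the field.
\end{corollary}

\begin{proof}
Spread $X$ out over a finitely generated $\Z[1/\ell]$-algebra and pass to a closed fiber. By smooth proper base change, we may assume that the field is $k$. Let $P\in\Z[T]$ be the characteristic polynomial of $\Phi$ on $H^r_\ell(X)$, and let $b$ be its degree. The product $\delta$ of its roots is rational of absolute value $q^{rb/2}$, so $v(\delta)=rb/2$.

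Let $M^i\subseteq H^i_{\cris}(X)$ be the kernel of a high power of $P(\Phi)$. It is stable under $F$, since $P$ has rational coefficients. In $\ell$-adic cohomology the roots of $P$ occur only in degree $r$. Comparing the two trace formulas at these roots gives
$$
\delta^{(-1)^r}=\prod_i\det(\Phi\mid M^i)^{(-1)^i}.
$$
By Lemma \ref{lem-det}, $rb/2=v(\delta)$ is an integer.
\end{proof}

\section{Arbitrary varieties and signs}
\label{sec-general}

The argument above determines $\det(\Phi\mid H^r)$ only up to sign. The sign is governed by Suh's refinement, Theorem \ref{thm-sign} below, which we prove by induction on the dimension. The only deep input is Deligne's theory of weights. Since the induction passes to generic fibers, we work over an arbitrary finitely generated extension $E$ of $\bF_p$.

Write $G_E$ for the absolute Galois group of $E$. Sheaves and representations have coefficients in $\Ql$, with $\ell\ne p$. Representations are continuous and finite-dimensional.

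\subsection{Review of weights}
A sheaf on a scheme of finite type over $\bF_p$ is \textbf{pure of weight $w$} (resp.\ has \textbf{weights $\le w$}) if its Frobenius eigenvalues at each closed point $s$ have absolute value equal to (resp.\ at most) $|\kappa(s)|^{w/2}$. A \textbf{model} of $E$ is a connected smooth $\bF_p$-variety with function field $E$. A representation of $G_E$ has one of the two properties if it is the generic fiber of a lisse sheaf with that property on some model. Both properties pass to subquotients.

\begin{theorem}[Deligne {\cite[3.4.1(iii), 1.8.1, 3.2.3]{weil2}}]
\label{thm-weil2}
Let $\cV$ be a lisse sheaf, pure of weight $w$, on a smooth variety $\cU$ over a finite field. Then $\cV$ is geometrically semisimple. If $j:\cU\to\bP^1$ is a dense open immersion, then $j_*\cV$ has weights $\le w$, and its $i$-th geometric cohomology group is pure of weight $w+i$.
\end{theorem}

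Let $V$ be a representation of $G_{E(t)}$ that is lisse on a dense open subset $j:U\to\bP^1_E$. The sheaf $j_*V$ does not depend on $U$. Its stalk at a closed point $x$ is the representation $V^{I_x}$ of $G_{E(x)}=D_x/I_x$, where $D_x$ and $I_x$ are the decomposition and inertia groups. Put $H^i[V]=H^i(\bP^1_{\bar E},j_*V)$.

\begin{lemma}
\label{lem-spread}
Suppose that $V$ is pure of weight $w$. Then $V^{I_x}$ has weights $\le w$, the representation $H^i[V]$ is pure of weight $w+i$, and $G_{E^{\mathrm{sep}}(t)}$ acts semisimply on $V$.
\end{lemma}

\begin{proof}
Extend $V$ to a pure lisse sheaf $\cV$ on an open subset $j:\cU\to\bP^1_S$, where $S$ is a model of $E$. After shrinking $S$, we may assume that $\cU$ meets every fiber, that the formation of $j_*\cV$ commutes with base change on $S$ (generic base change, \cite[Th.~finitude, 1.9]{sga}), and that the higher direct images of $j_*\cV$ on $S$ are lisse. Also, $j_*\cV$ is lisse on a dense open subset of the closure of $x$. The first two claims now follow from Theorem \ref{thm-weil2} on the closed fibers. The same theorem shows that $G_{E\bar{\bF}_p(t)}$ acts semisimply. By Clifford's theorem, so does its normal subgroup $G_{E^{\mathrm{sep}}(t)}$.
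\end{proof}

\subsection{Signs}
For $X$ separated of finite type over $k$, define $m_X$ from the zeta function as before. It still satisfies (\ref{eq-conj}).

\begin{theorem}[Suh]
\label{thm-sign}
Let $X$ be separated of finite type over $k$, and let $r$ be odd. Then $m_X(q^{r/2})$ and $m_X(-q^{r/2})$ are even.
\end{theorem}

Call a representation $V$ of $G_E$ \textbf{signed of weight $w$} if it is pure of weight $w$ and has a perfect, equivariant, $(-1)^w$-symmetric pairing with values in $\Ql(-w)$. Let $R(E)$ be the subgroup of the Grothendieck group of representations of $G_E$ generated by the signed ones. For a sheaf $V$ on a separated $E$-scheme $X$ of finite type, put
$$
\chi(X,V)=\sum_i(-1)^i[H^i_c(X_{\bar E},V)],\qquad \chi(X)=\chi(X,\Ql).
$$
We shall show that $\chi(X)\in R(E)$. This is a special case of \cite[Th.~1.9]{sz}, where it is proved with equivariant alterations.

For a finite extension $E'/E$, induction carries $R(E')$ into $R(E)$. Indeed, on suitable models it is the direct image by a finite radicial map followed by a finite \'etale map, which preserves purity. The induced pairing is the orthogonal sum over the cosets.

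We need a local lemma and a global one.

\begin{lemma}
\label{lem-local}
If $V$ is a signed representation of $G_{E(t)}$, then $[V^{I_x}]\in R(E(x))$ for every closed point $x$ of $\bP^1_E$.
\end{lemma}

\begin{proof}
Let $w$ be the weight and $\langle\ ,\ \rangle$ the pairing. Write $I=I_x$ and $D=D_x$, and let $\omega$ be the cyclotomic character. Passing to the perfect closure of $E$ changes none of the groups. No finite extension of $E(x)$ contains all roots of unity of $\ell$-power order, so Grothendieck's monodromy theorem \cite[Appendix]{st} applies. Thus $\tau\in I$ acts as $\rho(\tau)\exp(t_\ell(\tau)N)$, where $t_\ell:I\to\Z_\ell$ is the tame character, $N$ is nilpotent, and $\rho$ is a representation of $I$ with finite image commuting with $N$. Moreover $gNg^{-1}=\omega(g)N$ for $g\in D$.

Since $I$ preserves the pairing, $N$ is skew-adjoint and $\rho$ preserves the pairing. Hence the pairing is perfect on the space $A$ of $\rho$-invariants. This space is $D$-stable, being the largest on which $I$ acts unipotently. From now on, kernels and images of powers of $N$ are taken in $A$. The subspaces
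$$
B_a=\ker N\cap\operatorname{im}N^a\qquad(a\ge0)
$$
form a finite $D$-stable filtration of $B_0=V^I$. We show that $B_a/B_{a+1}$ is signed of weight $w-a$.

\textit{The pairing.} For $y,z\in\ker N^{a+1}$, put $(N^ay,N^az)=\langle y,N^az\rangle$. By skew-adjointness, this is a well-defined $(-1)^{w-a}$-symmetric form on $B_a$. An element $g\in D$ multiplies it by $\omega(g)^{a-w}$, so it takes values in $\Ql(a-w)$. Its radical is $B_{a+1}$, because $(\ker N^{a+1})^\perp=\operatorname{im}N^{a+1}$.

\textit{The weight.} For the same $y$ and $z$, the tensor
$$
\sum_{i=0}^a(-1)^iN^iy\otimes N^{a-i}z
$$
is killed by $N\otimes1+1\otimes N$, so it lies in $(V\otimes V)^I$. The $D$-equivariant map $N^a\otimes1:(V\otimes V)^I(a)\to V\otimes V$ sends it to $N^ay\otimes N^az$. Hence $B_a\otimes B_a$ is a subquotient of $(V\otimes V)^I(a)$, which has weights $\le2w-2a$ by Lemma \ref{lem-spread}. The representation $B_a\subseteq V^I$ is lisse on a model by the same lemma, so it has weights $\le w-a$. The perfect pairing on $B_a/B_{a+1}$ turns this inequality into an equality.
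\end{proof}

\begin{lemma}
\label{lem-global}
If $V$ is a signed representation of $G_{E(t)}$, lisse on a dense open subset $U\subseteq\bP^1_E$, then $\chi(U,V)\in R(E)$.
\end{lemma}

\begin{proof}
Let $w$ be the weight. The inclusion $j_!V\subseteq j_*V$ gives
$$
\chi(U,V)=\sum_{i=0}^2(-1)^i\bigl[H^i[V]\bigr]-\sum_{x\notin U}\bigl[\Ind_{G_{E(x)}}^{G_E}V^{I_x}\bigr].
$$
The second sum lies in $R(E)$ by Lemma \ref{lem-local}. By Lemma \ref{lem-spread}, $H^i[V]$ is pure of weight $w+i$, and it remains to find the pairings.

By Poincar\'e duality for $j_*V$ \cite[Dualit\'e, 1.3]{sga}, the cup product
$$
H^i[V]\times H^{2-i}[V]\longrightarrow\Ql(-w-1)
$$
is perfect. On $H^1[V]$ it is $(-1)^{w+1}$-symmetric, so $H^1[V]$ is signed. The space $H^0[V]$ consists of the invariants of $G_{E^{\mathrm{sep}}(t)}$, which acts semisimply. The pairing of $V$ therefore stays perfect on it, and $H^0[V]$ is signed. Finally, duality gives $H^2[V]\simeq H^0[V](-1)$, which is signed too.
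\end{proof}

\begin{proposition}
\label{prop-R}
For every $X$ separated of finite type over $E$, we have $\chi(X)\in R(E)$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, for all $E$ at once. Since $\chi$ is additive over stratifications and ignores nilpotents, we may take $X$ integral and affine. If $X=\Spec E'$ is a point, $\chi(X)$ is induced from the trivial representation of $G_{E'}$.

Otherwise choose a dominant map $f:X\to\bA^1_E$. Its generic fiber $X_\eta$ has smaller dimension, so $\chi(X_\eta)=\sum n_a[V_a]$ with $n_a\in\Z$ and each $V_a$ a signed representation of $G_{E(t)}$. Choose a dense open $U\subseteq\bA^1_E$ on which all the $V_a$ and all the $R^if_!\Ql$ are lisse. As $G_{E(t)}\to\pi_1(U)$ is surjective, the equality $\sum(-1)^i[R^if_!\Ql]=\sum n_a[V_a]$ holds in the Grothendieck group of lisse sheaves on $U$. The Leray spectral sequence and Lemma \ref{lem-global} give
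$$
\chi(f^{-1}U)=\sum n_a\,\chi(U,V_a)\in R(E).
$$
The complement of $f^{-1}U$ has smaller dimension, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sign}]
Let $\lambda=\pm q^{r/2}$. The multiplicity of $\lambda$ as an eigenvalue of $\Phi$ is additive in representations of $G_k$. By Grothendieck's trace formula, its value on $\chi(X)$ is $m_X(\lambda)$. So it suffices to show that it is even on a signed representation of weight $w$. It is zero unless $w=r$. If $w=r$, the form is alternating, and it pairs the generalized eigenspace of $\lambda$ perfectly with that of $q^r/\lambda=\lambda$. That space therefore has even dimension.
\end{proof}

\begin{corollary}[Suh]
Let $r$ be odd. For $X$ separated of finite type over $k$, the weight $r$ part of $Z(X,T)$ has even degree. For $X$ proper and smooth, $\det(\Phi\mid H^r(X))=q^{rb_r/2}$.
\end{corollary}

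\begin{proof}
The nonreal $\alpha$ of weight $r$ form conjugate pairs with product $q^r$, and $m_X$ is constant on each pair by (\ref{eq-conj}). The real ones are $\pm q^{r/2}$, where $m_X$ is even. This proves the first claim. Together with Proposition \ref{prop-mult}, it proves the second.
\end{proof}

The multiplicity of $\alpha$ in the total cohomology with compact support, $\ell$-adic or rigid, is congruent to $m_X(\alpha)$ modulo $2$ by the trace formula (see \cite{els} for the rigid case). So the cohomological forms of these statements in \cite[Th.~3.2.1, Th.~3.3.1]{suh} follow as well.

We note that the geometric semisimplicity used in Lemma \ref{lem-global} is also what underlies Deligne's proof of the hard Lefschetz theorem. The saving in this section is that the only variety ever compactified is the affine line.

\begin{thebibliography}{99}

\bibitem{berthelot} P.~Berthelot, \textit{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math.\ 407, Springer, 1974.

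\bibitem{chls} B.~Chiarellotto and B.~Le Stum, \textit{Sur la puret\'e de la cohomologie cristalline}, C.~R.\ Acad.\ Sci.\ Paris 326 (1998), 961--963.

\bibitem{dejong} A.~J.~de Jong, \textit{Smoothness, semi-stability and alterations}, Publ.\ Math.\ IH\'ES 83 (1996), 51--93.

\bibitem{lefschetz} P.~Deligne, \textit{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ.\ Math.\ IH\'ES 35 (1968), 107--126.

\bibitem{weil1} P.~Deligne, \textit{La conjecture de Weil, I}, Publ.\ Math.\ IH\'ES 43 (1974), 273--307.

\bibitem{weil2} P.~Deligne, \textit{La conjecture de Weil, II}, Publ.\ Math.\ IH\'ES 52 (1980), 137--252.

\bibitem{sga} P.~Deligne, \textit{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math.\ 569, Springer, 1977.

\bibitem{ekedahl} T.~Ekedahl, \textit{Diagonal complexes and $F$-gauge structures}, Hermann, 1986.

\bibitem{els} J.-Y.~\'Etesse and B.~Le Stum, \textit{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents, I}, Math.\ Ann.\ 296 (1993), 557--576.

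\bibitem{joshi} K.~Joshi, \textit{Some remarks on Hodge symmetry}, arXiv:1402.4176.

\bibitem{katz} N.~Katz, \textit{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{km} N.~Katz and W.~Messing, \textit{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent.\ Math.\ 23 (1974), 73--77.

\bibitem{kleiman} S.~Kleiman, \textit{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem{st} J.-P.~Serre and J.~Tate, \textit{Good reduction of abelian varieties}, Ann.\ of Math.\ 88 (1968), 492--517.

\bibitem{suh} J.~Suh, \textit{Symmetry and parity in Frobenius action on cohomology}, Compos.\ Math.\ 148 (2012), 295--303; arXiv:2410.01184.

\bibitem{sz} S.~Sun and W.~Zheng, \textit{Parity and symmetry in intersection and ordinary cohomology}, Algebra Number Theory 10 (2016), 235--307; arXiv:1402.1292.

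\bibitem{zhang} D.~Zhang, \textit{Weil conjectures and affine hypersurfaces}, arXiv:2601.20187.

\end{thebibliography}

\end{document}
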